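\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ii}{\mathfrak{i}}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\trdeg}{tr.deg}

\title[Hilbert's thirteenth problem for linear differential equations]{Hilbert's thirteenth problem for solutions of \\ parameterized linear differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give Galois-theoretic lower bounds for the number of variables needed to build a solution of a linear differential system, with or without parameters, by superposition of arbitrary analytic or smooth functions. Algebraic functions, implicit functions, derivatives and integrals of closed forms may be used freely. We obtain the exact number for every holonomic function, and an exact criterion for every equation in one variable with one parameter. In particular, the incomplete Gamma function $\gamma(t,x)$ is not a superposition of functions of one variable, ${}_2F_1(a,b;c;x)$ is not a superposition of functions of three variables, and the hyperelliptic periods attached to Hilbert's septic are not superpositions of functions of two variables.
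\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The incomplete Gamma function $\gamma(t,x)=\int_0^x s^{t-1}e^{-s}ds$ is a solution of
\begin{equation}\label{gamma-eq}
\frac{\partial^2Y}{\partial x^2}=\frac{t-1-x}{x}\,\frac{\partial Y}{\partial x}.
\end{equation}
In their work on separation of variables, Johnson, Reinhart and Rubel \cite{JRR} showed that it satisfies no algebraic differential equation in $t$ over $\CC(t,x)$. Arreche \cite{Arreche} used parameterized Picard--Vessiot theory to prove that this remains true when arbitrary functions of $t$ are allowed as coefficients. One may ask whether the variables can be separated in any way at all: can $\gamma(t,x)$ be assembled from finitely many arbitrary functions of one variable, as $x^t=\exp(t\log x)$ can?

This is the question of Hilbert's thirteenth problem \cite{Hilbert}, asked of a transcendental function. Write $\nu(y)$ for the least $k$ such that $y$ can be built, on some open set, from holomorphic functions of $k$ variables. We allow arithmetic, differentiation, integration of closed $1$-forms, and the solution of nondegenerate systems of equations (Definition~\ref{chain}). We will prove the following.

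\begin{thm}\label{examples}
\begin{enumerate}
\item The incomplete Gamma function has $\nu(\gamma)=2$.
\item Lauricella's function $F_D(a;b_1,\dots,b_r;c;x_1,\dots,x_r)$, as a function of all its arguments, has $\nu=2r+2$. In particular, Gauss's ${}_2F_1(a,b;c;x)$ has $\nu=4$. For fixed very general $a,b_i,c$, it has $\nu=r$ as a function of the $x_i$.
\item Every nonzero period $\oint dz/\sqrt{z^7+az^3+bz^2+cz+1}$, as a function of $(a,b,c)$, has $\nu=3$.
\end{enumerate}
The lower bounds also hold for superpositions of real $C^\infty$ functions.
\end{thm}

Some regularity is necessary, since every continuous function on a cube is a superposition of continuous functions of one variable and addition \cite{Kolmogorov}. In the analytic category, Hilbert observed that there exist functions of three variables that are not superpositions of functions of two. Ostrowski \cite{Ostrowski} proved that $\sum x^n/n^s$ satisfies no algebraic partial differential equation, and so is not a superposition of analytic functions of one variable and algebraic functions. See \cite{Vitushkin} for a survey. More recently, Beloshapka \cite{Beloshapka} introduced the analytic complexity of a function of two variables, Stepanova \cite{Stepanova} showed that solutions of algebraic partial differential equations can have infinite complexity, and Sadykov \cite{Sadykov} computed the complexity of certain hypergeometric functions.

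The classical obstruction is a count: a superposition of functions of $k$ variables has $O(s^k)$ algebraically independent derivatives of order at most $s$. This count excludes nothing in Theorem~\ref{examples}. The function $\gamma$ has $O(s)$ independent derivatives, ${}_2F_1$ has $O(s^3)$, and a holonomic function has a bounded number. We know of no earlier proof that any holonomic function fails to be a superposition of analytic functions of one variable and algebraic functions.

The paper is organized as follows. In \S\ref{prelim} we recall what we need from differential algebra and define two invariants. The first is the differential type $\tau$, which measures differential transcendence in the parameters. The second is the essential dimension $e_H$ of a simple factor $H$ of the Galois group. In \S\ref{section:main} we state our main result (Theorem~\ref{main}), which gives the bounds
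\[\nu\geq\tau+1\qquad\text{and}\qquad \nu\geq\tau_H+e_H.\]
We deduce an exact formula for holonomic functions (Corollary~\ref{holonomic}), an exact criterion in the one-parameter setting of \cite{Arreche} (Corollary~\ref{one-parameter}), and Theorem~\ref{examples}. The propositions on which Theorem~\ref{main} rests are proved in \S\ref{section:proofs}.

The first bound comes from comparing characteristic varieties. The second is proved in two steps. We show that the functions of a given tuple $u$ determine an \emph{ideal} in the Lie algebra of infinitesimal automorphisms of a large differential field. A simple factor is therefore accounted for by a single tuple, however deeply the superposition is nested (Proposition~\ref{single}). We then replace this tuple, which may be transcendental, by an algebraic one (Proposition~\ref{descent}).

The use of K\"ahler differentials goes back to Johnson \cite{Johnson} and Ax \cite{Ax}. The derivations in Lemma~\ref{contact} are the evolutionary vector fields of \cite[Ch.~5]{Olver}, and working with infinitesimal automorphisms is in the spirit of \cite{Umemura}. The role of simple factors is familiar from Abel--Ruffini and from \cite{Singer}, and $e_H$ is modeled on the essential dimension of \cite{BR}. Because algebraic functions are free in our definition, our results say nothing about the roots of the septic themselves; see \cite{FW} for that problem.

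\section{Preliminaries}\label{prelim}

We refer to \cite{Kolchin,vdPS,CS} for background. Let $x=(x_1,\dots,x_p)$ be the main variables and $t=(t_1,\dots,t_m)$ the parameters, with $p\geq1$, $m\geq0$ and $n=p+m$. Put $\delta_i=\partial/\partial x_i$, $\Pi=\{\partial/\partial t_1,\dots,\partial/\partial t_m\}$ and $\Delta=\{\delta_1,\dots,\delta_p\}\cup\Pi$.

Fix a point of $\CC^n$, and let $\U$ be a differential closure of the fraction field of the ring of formal power series at that point. Germs of functions are identified with their Taylor series. The $\Delta$-constants of $\U$ are $\CC$. The field $F$ of common constants of the $\delta_i$ is $\Pi$-closed \cite{CS}, and it contains every germ that depends only on $t$. Let $K_0\subseteq K$ be the algebraic closures in $\U$ of $\CC(t,x)$ and $F(x)$. If $m=0$, then $F=\CC$ and $K=K_0$.

We consider integrable systems
\begin{equation}\label{system}
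\delta_iY=A_iY\qquad(1\leq i\leq p),\qquad A_i\in\mathfrak{gl}_N(K_0).
\end{equation}
Let $y$ be a solution vector or a fundamental matrix. The transcendence degree over $K$ of the derivatives of $y$ of order at most $s$ is a polynomial in $s$ for large $s$. Its degree $\tau(y)$ is the \emph{differential type}; we put $\tau(y)=0$ if the polynomial is constant. We have $\tau(y)\leq m$. For $m\geq1$, equality holds if some entry of $y$ is $\Pi$-transcendental over $F(x)$.

Since $K_0$ is algebraically closed, the classical Galois group $G$ of \eqref{system} over $K_0$ is connected, and a gauge transformation over $K_0$ puts the $A_i$ in the Lie algebra of $G$. Each surjection of $G$ onto a simple adjoint group $H$ then gives a system
\begin{equation}\label{factor}
\delta_iY_H=A_i^HY_H,\qquad A_i^H\in\h(K_0),\quad Y_H\in H(\U),
\end{equation}
with Galois group $H$. We call it a \emph{simple factor} of \eqref{system}. Here $H$ is taken split over $\mathbb{Q}$, in its adjoint representation. The entries of $Y_H$ are rational over $K$ in those of any fundamental matrix of \eqref{system}. We write $\tau_H=\tau(Y_H)$, and $A^H(D)=\sum c_iA^H_i$ for $D=\sum c_i\delta_i$.

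\begin{defn}\label{ed}
The \emph{essential dimension} $e_H$ is the least $q$ for which there are $B\in H(K_0)$ and $v\in K_0^q$ such that $DB=A^H(D)B$ for every $D\in\sum K_0\delta_i$ with $Dv=0$.
\end{defn}

In other words, \eqref{factor} has an algebraic fundamental matrix along the fibers of an algebraic map $(t,v)$. We have $1\leq e_H\leq p$. Replacing $K_0$ by $K$ in the definition does not change $e_H$, because the finitely many elements of $F$ that occur can be specialized to $\overline{\CC(t)}$.

The parameterized Picard--Vessiot group of \eqref{factor} over $K$ is a Zariski-dense differential algebraic subgroup of $H(F)$ \cite{CS}. Such subgroups are classified.

\begin{thm}[Cassidy \cite{Cassidy}]\label{cassidy}
A Zariski-dense differential algebraic subgroup of $H(F)$ is conjugate to $H(F^\Lambda)$, where $F^\Lambda$ is the field of constants of an $F$-subspace $\Lambda\subseteq F\Pi$ that is closed under brackets.
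\end{thm}

After multiplying $Y_H$ on the right by an element of $H(F)$, we assume that the group equals $H(F^\Lambda)$. By the Galois correspondence, $(\partial Y_H)Y_H^{-1}\in\h(K)$ for $\partial\in\Lambda$. Thus $\Lambda$ consists of isomonodromic directions. The differential type of a parameterized Picard--Vessiot extension is that of its group, so $\tau_H=m$ when $\Lambda=0$.

Let $\T$ be the $\U$-span of $\Delta$, and let $\D=\U[\Delta]$ be the Noetherian ring of linear differential operators. The module of K\"ahler differentials $\Omega=\Omega_{\U/K}$ is a $\D$-module, with $D(a\,df)=(Da)\,df+a\,d(Df)$ for $D\in\Delta$ \cite{Johnson}. Elements of $\U$ are algebraically independent over $K$ exactly when their differentials are linearly independent.

A finitely generated $\D$-module $M$ has a \emph{characteristic variety} $\Ch(M)\subseteq\T^*$, with the following standard properties \cite{Bjork}.
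\begin{itemize}
\item If $M'\subseteq M$, then $\Ch(M)=\Ch(M')\cup\Ch(M/M')$.
\item If a finite-dimensional subspace $V$ generates $M\neq0$, then $\dim\Ch(M)$ is the degree of the polynomial $s\mapsto\dim\D_{\leq s}V$, for $s$ large.
\item If moreover $V$ is stable under a subspace $\mathcal S\subseteq\T$, then $\Ch(M)\subseteq\mathcal S^\perp$.
\end{itemize}

\section{Main Result}\label{section:main}

\begin{defn}\label{chain}
Let $k\geq1$. A \emph{$k$-chain} on an open set $U\subseteq\CC^n$ is a finite list of holomorphic functions on $U$, obtained from the coordinates and constants by repeating the following operations.
\begin{enumerate}
\item[(D)] Adjoin a partial derivative of a listed function.
\item[(Q)] Adjoin a function all of whose first partial derivatives are listed.
\item[(S)] Adjoin functions $y_1,\dots,y_s$ that satisfy equations $\Phi_1=\dots=\Phi_s=0$ with $\det(\partial\Phi_i/\partial y_j)$ nowhere zero. Each $\Phi_i$ is a polynomial in the $y_j$, the listed functions, and terms $\varphi(w_1,\dots,w_k)$, where $\varphi$ is an arbitrary holomorphic function and each $w_l$ is a listed function or one of the $y_j$.
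\end{enumerate}
For a holomorphic function or matrix $y$, let $\nu(y)$ be the least $k\geq 1$ such that the entries of $y$ belong to a $k$-chain on some nonempty open set.
\end{defn}

After shrinking $U$, operation (S) includes arithmetic, algebraic functions of any number of variables, and substitution into functions of $k$ variables. A \emph{smooth} $k$-chain is defined in the same way, with $U\subseteq\mathbb{R}^n$ and real $C^\infty$ functions. Our lower bounds use only the Taylor series of a chain at one point, which we take as the base point of \S\ref{prelim}. They therefore apply equally to smooth chains containing the real and imaginary parts of $y$.

\begin{thm}\label{main}
Let $y$ be a holomorphic solution vector or fundamental matrix of \eqref{system}.
\begin{enumerate}
\item We have $\nu(y)\geq\tau(y)+1$.
\item Suppose that $y$ is a fundamental matrix, or a vector whose entries are linearly independent over $K$. Then $\nu(y)\geq\tau_H+e_H$ for every simple factor.
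\item If $\tau_H=m$, then every holomorphic solution of \eqref{factor} with values in $H$ has $\nu=m+e_H$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) is Proposition~\ref{type}. Part (2) follows from Propositions~\ref{single} and~\ref{descent}. In (3), the lower bound is (2) applied to \eqref{factor}. For the upper bound, take $B$ and $v$ as in Definition~\ref{ed} with $q=e_H$. Then $B^{-1}Y_H$ is locally constant on the fibers of $(t,v)$. Hence $Y_H=B\cdot Z(t,v)$ on a suitable open set, where $Z$ is a holomorphic function of $m+e_H$ variables.
\end{proof}

If the system is irreducible, every nonzero solution vector satisfies the hypothesis of (2), because the $K$-linear relations among its entries form a subsystem of the dual.

Let $m=0$. A function $y$ is \emph{holonomic} if its derivatives span a finite-dimensional space over $K_0$. A basis of this space consisting of derivatives of $y$ is a solution vector of a system \eqref{system}, whose simple factors we call those of $y$.

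\begin{cor}\label{holonomic}
If $y$ is holonomic, then $\nu(y)$ is the maximum of $1$ and the numbers $e_H$, where $H$ runs over the simple factors of $y$.
\end{cor}

\begin{proof}
Call this maximum $k$. By (D) and Theorem~\ref{main}(2), $\nu(y)\geq k$. By Theorem~\ref{main}(3), all the $Y_H$ belong to a $k$-chain. Over the algebraic closure of the field that they generate over $K_0$, the Galois group of $y$ is connected and has trivial image in every $H$. It is therefore solvable, and $y$ is obtained by integrals of closed forms and their exponentials \cite{vdPS}. These are instances of (Q) and (S).
\end{proof}

\begin{cor}\label{one-parameter}
Let $p=m=1$, and let $Y$ be a holomorphic fundamental matrix of \eqref{system}. Then $\nu(Y)=1$ if and only if the following conditions hold:
\begin{enumerate}
\item No entry of $Y$ is $\frac{\partial}{\partial t}$-transcendental over $F(x)$.
\item Each simple factor is gauge equivalent over $K_0$ to the pullback, by an algebraic substitution $v=v(t,x)$, of an equation $dZ/dv=a(v)Z$ with coefficients algebraic over $\CC(v)$.
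\end{enumerate}
\end{cor}

\begin{proof}
Write $\delta=\partial/\partial x$ and $\partial=\partial/\partial t$. Condition (1) says that $\tau(Y)=0$. Suppose that $\nu(Y)=1$. Then $\tau(Y)=0$ by Theorem~\ref{main}(1), so $\Lambda\neq0$ for each simple factor. Thus $\delta A'-\partial A^H=[A^H,A']$ has a solution $A'$ in $\h(K)$, and hence one in $\h(K_0)$, by specializing constants.

The pair $(A^H,A')$ is an integrable system in two main variables, without parameters and with Galois group $H$. Its holomorphic solutions arise from $Y$ by algebraic operations and multiplication by functions of $t$, so they have $\nu=1$. By Theorem~\ref{main}(3) with $m=0$, they have the form $B\cdot Z(v)$ with $B$ and $v$ algebraic. The matrix $(dZ/dv)Z^{-1}$ is algebraic in $(t,x)$ and depends only on $v$. This gives (2).

Conversely, by (2) the matrices $Y_H$ are obtained from functions of $v$ and functions of $t$. Over the algebraic closure of the $\Delta$-field that they generate over $K$, the system can be made triangular. So $Y$ is reached by successively adjoining elements $w$ with $\delta w$ in the preceding $\Delta$-field $L$, and exponentials of such elements. By (1), each $w$ is $\partial$-algebraic over $L$.

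The Kolchin--Ostrowski theorem gives a monic $P\in F[\partial]$ with $Pw\in L$, as in \cite[Prop.~4.1]{Arreche}. Let $d$ be its order, and let $b_1,\dots,b_d\in F$ be a basis of its solutions. Define $w_1,\dots,w_d$ by $\partial^jw=\sum_i(\partial^jb_i)w_i$ for $0\leq j<d$. Then $\delta w_i$ and $\partial w_i$ lie in $L$, so the $w_i$ are obtained by (Q). Only finitely many elements of $\U$ have been used. By Seidenberg's embedding theorem \cite{Seidenberg}, they can be realized by holomorphic functions on a smaller domain, leaving $t$, $x$ and $Y$ fixed. Hence $\nu(Y)=1$.
\end{proof}

We now deduce the theorem stated in the introduction. In each case the upper bound is the number of arguments.

\begin{proof}[Proof of Theorem~\ref{examples}]
(1) By \cite[Thm.~3.2]{Arreche}, applied to \eqref{gamma-eq} as in that paper, $\gamma$ is $\frac{\partial}{\partial t}$-transcendental over $F(x)$. So the solution vector $(\gamma,\partial\gamma/\partial x)$ has $\tau=1$, and Theorem~\ref{main}(1) applies.

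(2) Put $N=r+1$, and consider the integrals
\[I_i=\int_{z_1}^\infty\prod_{j=0}^N(s-z_j)^{\mu_j}\,\frac{ds}{s-z_i}\qquad(0\leq i\leq N),\]
continued analytically in $\mu$. By Euler's formula, $I_0$ is $F_D$ multiplied by Gamma factors and a power of $z_1-z_0$, where
\[x_i=\frac{z_{i+1}-z_0}{z_1-z_0},\qquad \mu_0=\sum b_i-c+1,\qquad\mu_1=c-a-1,\qquad\mu_{i+1}=-b_i.\]
We have $\partial I_i/\partial z_j=\mu_j(I_j-I_i)/(z_i-z_j)$ for $j\neq i$. The image $I$ of $(I_0,\dots,I_N)$ in $V=\CC^{N+1}/\CC(1,\dots,1)$ is therefore a nonzero solution of
\begin{equation}\label{JP}
dI=\sum_{i<j}R_{ij}\,I\;d\log(z_i-z_j).
\end{equation}
Here $R_{ij}I$ has entries $\mu_j(I_i-I_j)$ and $\mu_i(I_j-I_i)$ in positions $i$ and $j$, and zeros elsewhere. It has rank one and trace $\mu_i+\mu_j$. The coordinates $I_j-I_0$ of $I$ are obtained from derivatives of $I_0$, so $\nu(I)\leq\nu(F_D)$. We take the $z_i$ as main variables, and the $\mu_i$ either as parameters or as very general complex numbers.

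The Galois group of \eqref{JP} is $\mathrm{GL}(V)$. This is classical, and we recall the reason. For very general $\mu$, the local monodromies $T_{ij}$ are reflections of infinite order, so the $T_{ij}-1$ lie in the Lie algebra of the Galois group. As $\mu\to0$ along the ray through $(1,\dots,1)$, they are asymptotic to $2\pi\sqrt{-1}\,R_{ij}$. On this ray the $R_{ij}$ are multiples of the orthogonal projections onto the roots of type $A_N$, and these generate $\mathrm{End}(V)$ as a Lie algebra. So the $T_{ij}-1$ generate $\mathrm{End}(V)$ for very general $\mu$. The group for indeterminate $\mu$ is at least as large. Let $H=\mathrm{PGL}(V)$.

We claim that $e_H\geq N-1$. Otherwise the fibers in Definition~\ref{ed} have dimension at least $3$. They then contain an algebraic curve on which the projectivized system has algebraic solutions and some ratio $(z_i-z_j)/(z_0-z_1)$ is nonconstant. At any place of this curve, the residue is $R=\sum n_{ij}R_{ij}$ with $n_{ij}=\mathrm{ord}(z_i-z_j)$, and $\mathrm{ad}\,R$ has rational eigenvalues.

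The nonleading coefficients of the characteristic polynomial of $\mathrm{ad}\,R$ are homogeneous polynomials in $\mu$ over $\mathbb{Q}$, of positive degree. They take rational values at algebraically independent $\mu_i$, so they vanish identically. At $\mu=(1,\dots,1)$ the matrix $R$ is symmetric with off-diagonal entries $-n_{ij}$. It is thus scalar on $V$, which forces all the $n_{ij}$ to be equal. The ratios then have no zeros or poles, a contradiction.

For fixed $\mu$, Theorem~\ref{main}(2) now gives $\nu\geq N-1=r$. When the $\mu_i$ are parameters, any $\partial\in\Lambda$ kills the differences $\mu_i+\mu_j$ of local exponents, since otherwise $(\partial Y_H)Y_H^{-1}$ would contain $\log(z_i-z_j)$. As $N\geq2$, this forces $\partial=0$. So $\tau_H=N+1$ and $\nu\geq2N=2r+2$.

(3) The curves $w^2=z^7+az^3+bz^2+cz+1$ have genus $3$. Up to rescaling, the family contains the pencil $w^2=z^7+z+d$. The polynomial $z^7+z$ has six distinct critical values, so the monodromy group contains that of the $A_6$ singularity, which is Zariski dense in $\mathrm{Sp}_6$ \cite{ACampo}. A nonzero period is therefore holonomic with simple factor $H=\mathrm{PSp}_6$.

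If $e_H\leq2$, the monodromy is finite along some algebraic curve in $(a,b,c)$-space. On a finite cover of that curve, the period map is a holomorphic map to a bounded domain, and so is constant. By Torelli's theorem, the corresponding hyperelliptic curves are all isomorphic. But each isomorphism class occurs for only finitely many $(a,b,c)$. Indeed, once the branch point at infinity is chosen among the eight, the shape of the equation fixes the coordinate $z$ up to a root of unity. Hence $e_H=3$, and Corollary~\ref{holonomic} applies.
\end{proof}

\section{Proofs}\label{section:proofs}

We keep the notation of \S\ref{prelim}. Let $\g$ be the Lie algebra over $\CC$ of all derivations of $\U$ that kill $K$ and commute with $\Delta$. Setting $\zeta(df)=\zeta f$ identifies $\g$ with $\mathrm{Hom}_\D(\Omega,\U)$. The first lemma says that $\g$ is large enough to play the role of a Galois group.

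\begin{lem}\label{duality}
\begin{enumerate}
\item Let $K\subseteq L\subseteq\U$ be a $\Delta$-field. Every derivation $L\to\U$ that kills $K$ and commutes with $\Delta$ extends to an element of $\g$.
\item Let $\Theta\subseteq\Omega$ be a $\D$-submodule and $\omega\in\Omega\setminus\Theta$. Then some $\zeta\in\g$ vanishes on $\Theta$ but not on $\omega$. In particular, the elements of $\U$ killed by $\g$ are those of $K$.
\end{enumerate}
\end{lem}

\begin{proof}
We show that $\U$ is an injective $\D$-module. Let $J\subseteq\D$ be a left ideal and $\psi:J\to\U$ a homomorphism. The pushout $M$ of $\D\leftarrow J\rightarrow\U$ contains $\U$. The quotient of the symmetric algebra of $M$ that identifies $1\in\U\subseteq M$ with the unit is a differential domain over $\U$. In it, the system $Py=\psi(P)$, $P\in J$, has a solution. Since $J$ is finitely generated and $\U$ is differentially closed, there is a solution in $\U$. Baer's criterion gives injectivity.

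In the same way, the symmetric algebra of a nonzero cyclic module shows that this module has a nonzero homomorphism to $\U$. Now (1) follows because $\U\otimes_L\Omega_{L/K}$ embeds in $\Omega$. For (2), extend a nonzero homomorphism on the submodule of $\Omega/\Theta$ generated by $\omega$.
\end{proof}

Call $u\in\U^r$ a \emph{tuple of rank $r$} if its Jacobian matrix with respect to $\Delta$ has rank $r$. Put
\[\T_u=\{D\in\T : Du=0\},\qquad \U_u=\{f\in\U:\T_uf=0\}.\]
Thus $\dim\T_u=n-r$, and $\U_u$ is the field of ``functions of $u$.'' For the tuple $t$, we get $\T_t=\sum\U\delta_i$ and $\U_t=F$.

Complete $u$ by some of the coordinates to a tuple of rank $n$, and let $D_1,\dots,D_n$ be the dual basis of $\T$. These derivations commute, because their brackets lie in $\T$ and kill the completed tuple. The last $n-r$ span $\T_u$, so the first $r$ preserve $\U_u$. For $f\in\U_u$ and $D\in\T$ we have $Df=\sum_{l\leq r}(D_lf)(Du_l)$. Define
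\[\theta_u(f)=df-\sum_{l\leq r}(D_lf)\,du_l\in\Omega\qquad(f\in\U_u).\]
Let $\Theta_u$ be the $\U$-span of these forms, and let $\g_u\subseteq\g$ be its annihilator. If $u\in F^r$, then $\U_u\subseteq F$ and $\Theta_u=0$.

\begin{lem}\label{contact}
\begin{enumerate}
\item $\Theta_u$ is a $\D$-submodule of $\Omega$, and each $\theta_u(f)$ is killed by $\T_u$.
\item $\g_u$ is an ideal of $\g$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $D\in\Delta$, the chain rule and $D_jD_lf=D_lD_jf$ give
\[D\,\theta_u(f)=\sum_{l\leq r}(Du_l)\,\theta_u(D_lf).\]
Both sides are $\U$-linear in $D$, so the formula holds for all $D\in\T$.

(2) For $\zeta\in\g$, put $\zeta^u=\zeta-\sum_{l\leq r}(\zeta u_l)D_l$. This derivation kills $u$, and $\zeta(\theta_u(f))=\zeta^uf$. Note that $[\g,\T]\subseteq\T$. For $D\in\T_u$, the bracket $[\zeta^u,D]$ lies in $\T$ and kills $u$, so it lies in $\T_u$. Hence $\zeta^u$ preserves $\U_u$.

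Likewise, for $\zeta,\xi\in\g$, the derivation $[\zeta^u,\xi^u]-[\zeta,\xi]^u$ lies in $\T$ and kills $u$, so it vanishes on $\U_u$. Thus $\zeta\mapsto\zeta^u|_{\U_u}$ is a homomorphism of Lie algebras, and its kernel is $\g_u$.
\end{proof}

The next lemma contains everything that we will use about superpositions.

\begin{lem}\label{chain-lem}
Let a holomorphic or smooth $k$-chain be given. There is a finite set $S$ of tuples of rank at most $k$, none with all its entries in $F$, with the following properties.
\begin{enumerate}
\item The $\D$-module $M\subseteq\Omega$ generated by the differentials of the members of the chain satisfies $\Ch(M)\subseteq\{0\}\cup\bigcup_{u\in S}\T_u^\perp$.
\item All members of the chain are killed by an ideal $\ii$ that is obtained from $\g$ and the $\g_u$, $u\in S$, by finitely many intersections and commutators.
\end{enumerate}
\end{lem}

\begin{proof}
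We use induction, starting with $M=0$ and $\ii=\g$. Operation (D) changes neither $M$ nor $\ii$.

Suppose that $y$ is adjoined by (Q). Then $\Delta$ kills $dy$ modulo $M$, so the new quotient module has characteristic variety contained in $\{0\}$. For $\zeta\in\ii$, the element $\zeta y$ is killed by $\Delta$, so it lies in $\CC$. Hence $[\ii,\ii]$ kills $y$.

Now consider (S). For each term $\varphi(w)$, let $u$ be a subtuple of $w$ of maximal rank. Write $\varphi_l$ for the partial derivatives of $\varphi$. By the chain rule, the $w_l$ and $\varphi(w)$ lie in $\U_u$, and
\[d\big(\varphi(w)\big)-\sum_l\varphi_l(w)\,dw_l=\theta_u\big(\varphi(w)\big)-\sum_l\varphi_l(w)\,\theta_u(w_l)\in\Theta_u .\]
Apply $d$ to the equations $\Phi_i=0$ and invert the Jacobian matrix. We obtain $dy_j\in M+\sum_u\Theta_u$, where $u$ runs over the tuples just chosen. We add to $S$ those that do not lie in $F$; the others have $\Theta_u=0$.

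The new module is contained in the sum of $M$ and the submodules generated by finitely many forms $\theta_u(f)$. By Lemma~\ref{contact}(1), the submodule generated by $\theta_u(f)$ has characteristic variety in $\T_u^\perp$. Finally, the ideal $\ii\cap\bigcap_u\g_u$ kills the $y_j$.
\end{proof}

For a solution $y$ of \eqref{system}, let $M_y\subseteq\Omega$ be the $\D$-module generated by the entries of $dy$. Since $\delta_i\,dy=A_i\,dy$, the properties recalled in \S\ref{prelim} give
\begin{equation}\label{ch}
\Ch(M_y)\subseteq\T_t^\perp,\qquad\text{and}\qquad\dim\Ch(M_y)=\tau(y)\ \text{ if }M_y\neq0.
\end{equation}

\begin{prop}\label{type}
If the entries of $y$ belong to a $k$-chain, then $\tau(y)\leq k-1$.
\end{prop}

\begin{proof}
By Lemma~\ref{chain-lem}(1) and \eqref{ch}, $\Ch(M_y)$ is contained in the union of $\{0\}$ and the spaces $\T_t^\perp\cap\T_u^\perp$, $u\in S$. The space $\T_u^\perp$ is spanned by the gradients of the $u_l$, so it has dimension at most $k$. It is not contained in $\T_t^\perp$, because some $u_l$ is not in $F$. Each intersection therefore has dimension at most $k-1$.
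\end{proof}

We turn to the second bound, and fix a simple factor \eqref{factor}.

\begin{prop}\label{single}
Let $y$ be as in Theorem~\ref{main}(2), and suppose that its entries belong to a $k$-chain. Then there is a tuple $u$ of rank at most $k$ such that all entries of $dY_H$ lie in $\Theta_u$.
\end{prop}

\begin{proof}
Take $S$ and $\ii$ from Lemma~\ref{chain-lem}. We first show that $\ii$ kills a fundamental matrix of \eqref{system}. We may assume that $y$ is a vector. Let $W\subseteq\U^N$ be the $\U$-span of the solution vectors killed by $\ii$. Since $\g$ maps solutions to solutions and $\ii$ is an ideal, $W$ is stable under $\g$, acting entrywise.

The reduced echelon basis of $W$ is then killed by $\g$, so it has entries in $K$ by Lemma~\ref{duality}(2). But $W$ contains $y$, whose entries are linearly independent over $K$. Hence $W=\U^N$, as required. It follows that $\ii$ kills $Y_H$.

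For $\zeta\in\g$, put $\rho(\zeta)=Y_H^{-1}\zeta Y_H$. The derivation $\zeta$ kills $K$ and commutes with the $\delta_i$ and with $\Lambda$. So $\rho(\zeta)$ is killed by the $\delta_i$ and by $\Lambda$, and $\rho$ is a homomorphism of Lie algebras
\[\rho:\g\longrightarrow\h(F^\Lambda).\]
This map is surjective. Indeed, let $X$ be a root vector in $\h(F^\Lambda)$. For every $s\in\CC$, the substitution $Y_H\mapsto Y_H\exp(sX)$ is a differential automorphism of $K\{Y_H\}$ over $K$, and it depends polynomially on $s$. Its derivative at $s=0$ extends, by Lemma~\ref{duality}(1), to some $\zeta\in\g$ with $\rho(\zeta)=X$. The root vectors generate $\h(F^\Lambda)$.

The Lie algebra $\h(F^\Lambda)$ is simple and nonabelian over $F^\Lambda$. It is also simple over $\CC$, because a nonzero $\CC$-ideal $\mathfrak a$ contains the nonzero $F^\Lambda$-ideal $[\h(F^\Lambda),\mathfrak a]$. So every ideal of $\g$ maps either to $0$ or onto $\h(F^\Lambda)$. The ideals of the second kind are closed under commutators, and hence under finite intersections.

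Since $\rho(\ii)=0$, we must have $\rho(\g_u)=0$ for some $u\in S$. Thus every $\zeta\in\g$ that vanishes on $\Theta_u$ vanishes on $dY_H$. Lemma~\ref{duality}(2) concludes the proof.
\end{proof}

\begin{prop}\label{descent}
Suppose that all entries of $dY_H$ lie in $\Theta_u$, where $u$ is a tuple of rank $r$. Then $r\geq\tau_H+e_H$.
\end{prop}

\begin{proof}
Write $Y=Y_H$ and $A=\sum_iA_i^H\,dx_i$. By Lemma~\ref{contact}(1) and \eqref{ch}, the variety $\Ch(M_Y)$ has dimension $\tau_H$ and lies in $\T_t^\perp\cap\T_u^\perp$. So $\dim(\T_t+\T_u)\leq n-\tau_H$. The codimension $q$ of $\T_t\cap\T_u$ in $\T_t$ therefore satisfies
\[q=\dim(\T_t+\T_u)-\dim\T_u\leq r-\tau_H .\]
It remains to prove that $e_H\leq q$.

We pass from $\Omega$ to $\Omega_{\U/F}$. The kernel of $\Omega_{\U/F}\to\Omega$ is spanned by $dx_1,\dots,dx_p$. So this map is injective on the forms that vanish on $\delta_1,\dots,\delta_p$. Among these forms are the entries of $dY-AY$, and the forms $df-\sum_l(D_lf)\,du_l$ with $f\in\U_u$. Their images are the entries of $dY$ and the $\theta_u(f)$. The hypothesis thus gives an identity
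\begin{equation}\label{identity}
dY-AY=\sum_jC_j\,df_j\qquad\text{in matrices over }\Omega_{\U/F},
\end{equation}
with finitely many $f_j\in\U_u$ and matrices $C_j$ over $\U$. We will specialize \eqref{identity} to $K$.

Let $E=F(f_1,f_2,\dots)$. The derivations in $\T_t\cap\T_u$ kill $E$, and their values on $x$ form a matrix of rank $p-q$. Hence $\trdeg_EE(x)\geq p-q$. Choose among the $f_j$ a transcendence basis $g$ of $KE$ over $K$. Its size is
\[|g|=\trdeg_FE(x)-p\geq\trdeg_FE-q .\]
So $g$ can be completed to a transcendence basis of $E$ over $F$ by a tuple $v$ of at most $q$ of the $f_j$. For each $j$, choose a polynomial equation for $f_j$ over $F[g,v]$.

Let $R\subseteq\U$ be a finitely generated $K$-algebra that contains the $f_j$, the entries of $Y$, $Y^{-1}$ and the $C_j$, and the inverses of the leading coefficients of the chosen equations. Enlarging $R$, we may assume that \eqref{identity} holds over $\Omega_{R/F}$.

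The map $\operatorname{Spec}R\to\mathbb{A}_K^{|g|}$ given by $g$ is dominant, and $F^{|g|}$ is Zariski dense in its target. So there is a $K$-algebra homomorphism $\phi:R\to K$ with $\phi(g)\in F^{|g|}$. Every $\phi(f_j)$ is then algebraic over $F(\phi(v))$. Put $B=\phi(Y)\in H(K)$. Applying $\phi$ to \eqref{identity} gives
\[dB-AB=\sum_j\phi(C_j)\,d\phi(f_j)\qquad\text{in matrices over }\Omega_{K/F}.\]
Any $D\in\sum K\delta_i$ that kills $\phi(v)$ kills every $\phi(f_j)$, and so satisfies $DB=A^H(D)B$. By Definition~\ref{ed} and the remark following it, $e_H\leq q$.
\end{proof}

\end{document}
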